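\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}

\let \la=\lambda
\let \a=\alpha
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Ms}{{\mathcal M}^{\#}_{T,\a}}

\begin{document}

\title[Sparse domination by a greedy selection]
{Pointwise sparse domination by a greedy selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise sparse domination principle of Lerner and Ombrosi.
A greedy choice of pairwise disjoint sets replaces both the Calder\'on--Zygmund decomposition and the iteration used in the earlier proofs.
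\end{abstract}

\keywords{Sparse bounds, singular integrals, covering lemmas.}
\subjclass[2020]{42B20, 42B25}
\maketitle

\section{Introduction}
A pointwise sparse bound for an operator $T$ is an estimate of $|Tf|$ by a sum
$$\sum_{Q\in {\mathcal S}}\langle f\rangle_{p,Q}\chi_Q,\qquad \langle f\rangle_{p,Q}=\Big(\frac{1}{|Q|}\int_Q|f|^p\Big)^{1/p},$$
over a sparse family ${\mathcal S}$ of cubes in $\R^n$. Here ${\mathcal S}$ is said to be $\eta$-sparse if its cubes $Q$ have pairwise disjoint measurable subsets of measure at least $\eta|Q|$.

For Calder\'on--Zygmund operators, such bounds were first proved in \cite{CR,LN}. Lacey \cite{La} found a recursive proof, which Lerner \cite{Le2} simplified and turned into a general principle. An introduction to the subject is given in \cite{Du}.

This note concerns the form of the principle due to Lerner and Ombrosi \cite{LO}. Let $T$ be sublinear, so that $|T(g\pm h)|\le |Tg|+|Th|$ a.e. One says that $T$ has the $W_q$ property if, for some non-increasing function $\psi_{T,q}$, all cubes $Q$ and all $f\in L^q(Q)$,
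$$
|\{x\in Q:|T(f\chi_Q)(x)|>\psi_{T,q}(t)\langle f\rangle_{q,Q}\}|\le t|Q|\quad(0<t<1).
$$
Denoting by $\a Q$ the concentric dilate of $Q$, set
$$\Ms f(x)=\sup_{Q\ni x}\,\esssup_{x',x''\in Q}|T(f\chi_{\R^n\setminus \a Q})(x')-T(f\chi_{\R^n\setminus \a Q})(x'')|.$$

\begin{theoremA}[{\cite[Theorem 1.1]{LO}}]
Let $1\le q,r<\infty$ and $\a\ge 3$, and put $s=\max(q,r)$ and $\la=\frac{1}{12(2\a)^n}$. Suppose that a sublinear operator $T$ has the $W_q$ property and that $\Ms$ is of weak type $(r,r)$. Then each $f\in L^s(\R^n)$ with compact support admits a $\frac{1}{2\a^n}$-sparse family ${\mathcal S}$ for which
\begin{equation}\label{main}
|Tf|\le C\sum_{Q\in {\mathcal S}}\langle f\rangle_{s,Q}\chi_Q\quad\text{a.e. in }\R^n,
\end{equation}
with $C=c_{n,r,s,\a}\big(\psi_{T,q}(\la)+\|\Ms\|_{L^r\to L^{r,\infty}}\big)$.
\end{theoremA}

The proof in \cite{LO} and its later versions \cite{Lo,LLO} follow one scheme. The hypotheses provide a small exceptional set in every cube. This set is covered by stopping cubes by means of a Calder\'on--Zygmund decomposition, and a packing estimate for these cubes is proved. The construction is then repeated inside each stopping cube, and the resulting remainder is shown to disappear in the limit. The shortest version known to us is that of Lerner, Lorist and Ombrosi \cite[Proposition~3.1 and Theorem~3.2]{LLO}. A related stopping principle appears in \cite{DP}.

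Our observation is that none of these steps is needed. The complement $E_Q$ of the exceptional set already occupies most of $Q$, and so it can serve as the set required in the definition of sparseness. We go through the dyadic cubes from large to small and keep $Q$ whenever $E_Q$ misses the sets kept before. The family obtained is sparse by definition, and its maximality reduces \eqref{main} to a finite telescoping sum. In this way we prove Theorem~A in the following explicit form.

\begin{theorem}\label{sdp}
Under the assumptions of Theorem A, estimate \eqref{main} holds with a $\frac{7}{8\a^n}$-sparse family ${\mathcal S}$ and with $C=2(1+c)A$, where
$$c=(3^n/\la)^{1/s},\qquad A=\psi_{T,q}(\la)+\la^{-1/r}\|\Ms\|_{L^r\to L^{r,\infty}}.$$
\end{theorem}

Several ingredients of the proof are borrowed. The sets $E_Q$, and the idea of comparing two cubes at a point which is good for both of them, come from \cite{LO}; the comparison is written here as in \cite{LLO}. The tiling of $\R^n$ is from \cite{Le2}. Karagulyan \cite{K} also isolates a statement about sets alone, and uses chains of balls in which consecutive good sets intersect. Greedy selection is familiar from the covering lemmas of Vitali and of C\'ordoba and Fefferman \cite{CF}, and it was used in \cite{CLR} for sparse bounds on maximal functions. What we have not found in the literature is Lemma~\ref{sel} below, in which the good sets of the selected cubes are \emph{disjoint} and the chains pass through the unselected parents.

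Section 2 contains the proof of Theorem \ref{sdp}. It relies only on the Lebesgue density theorem and on the bound $|\{Mg>t\}|\le 3^n\|g\|_{L^1}/t$ for the Hardy--Littlewood maximal operator over cubes. The operator $M$ is also used in \cite{LO}, but not in \cite{LLO}. In Section 3 we give some variations, and show that our argument needs $M$ only for the value of the sparseness constant.

\section{Proof of Theorem \ref{sdp}}
All cubes are half-open, with sides parallel to the axes. We write $\D(R)$ for the family of dyadic subcubes of a cube $R$, including $R$ itself, and $\widehat Q$ for the dyadic parent of $Q$. We begin with the selection, which does not involve the operator.

\begin{lemma}\label{sel}
Let every $Q\in\D(R)$ be given a measurable subset $E_Q$ with $|Q\setminus E_Q|\le 2^{-n-2}|Q|$. Call two cubes $P,Q$ \emph{linked} if $E_P\cap E_Q\ne\emptyset$. Then there is a family $\F\subset\D(R)$ such that the sets $E_Q$, $Q\in\F$, are pairwise disjoint, and every $P_0\in\D(R)$ begins a chain
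\begin{equation}\label{chain}
P_0\subseteq Q_0\subsetneq P_1\subseteq Q_1\subsetneq\dots\subsetneq P_m\subseteq Q_m=R
\end{equation}
in which $Q_j\in\F$, $P_{j+1}=\widehat Q_j$, and consecutive cubes are linked.
\end{lemma}

\begin{proof}
List $\D(R)$ in order of non-increasing size, and put a cube into $\F$ if it is not linked to any cube put there earlier. Then the sets $E_Q$, $Q\in \F$, are pairwise disjoint.

Every $P\in \D(R)$ is linked to some $Q\in\F$ which is at least as large (to itself, if $P\in\F$). These dyadic cubes intersect, so $P\subseteq Q$. Also, every $Q\ne R$ is linked to its parent, because
$$|Q\setminus E_Q|+|\widehat Q\setminus E_{\widehat Q}|\le \big(2^{-n-2}+\tfrac14\big)|Q|<|Q|.$$
Starting at $P_0$ and alternating these two moves, we reach $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sdp}]
Write $f_Q=f\chi_{\a Q}$, $a_Q=\langle f\rangle_{s,\a Q}$ and $M_sg=M(|g|^s)^{1/s}$.

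Let $K$ be a cube containing the support of $f$. Tile $\R^n$ by $K$ and by the $3^n-1$ translates of $3^kK$ which make up $3^{k+1}K\setminus 3^kK$, $k\ge0$. Each tile $R$ satisfies $K\subset 3R$, and hence $f_R=f$. Fix a tile $R$.

Let $P\subseteq Q$ be cubes of $\D(R)$. Since $\a P\subseteq\a Q$, we have $f_Q-f_P=f_Q\chi_{\R^n\setminus\a P}$. Thus the essential oscillation of $h=T(f_Q-f_P)$ on $P$ is at most $\Ms f_Q(y)$ for any $y\in P$. By sublinearity,
\begin{equation}\label{two}
\begin{split}
|Tf_Q(x)|&\le |Tf_P(x)|+|h(y)|+\Ms f_Q(y)\\
&\le |Tf_P(x)|+|Tf_P(y)|+|Tf_Q(y)|+\Ms f_Q(y)
\end{split}
\end{equation}
for all $x,y\in P$ outside a null set $N$. One set $N$ serves for all the countably many pairs $P,Q$. Define
$$E_Q=\big\{y\in Q\setminus N:\ |Tf_Q(y)|+\Ms f_Q(y)\le Aa_Q,\ \ M_sf_Q(y)\le ca_Q\big\}.$$
If $P\subseteq Q$ are linked, then a point $y\in E_P\cap E_Q$ gives $a_P\le M_sf_Q(y)\le ca_Q$. Using the same point in \eqref{two}, we obtain
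\begin{equation}\label{link}
|Tf_Q|\le |Tf_P|+A(a_P+a_Q)\quad\text{on }P\setminus N.
\end{equation}

By H\"older's inequality, $\langle f\rangle_{q,\a Q}$ and $\langle f\rangle_{r,\a Q}$ are at most $a_Q$. Therefore the $W_q$ property on $\a Q$ and the weak type bounds for $\Ms$ and $M$ show that each of the inequalities
$$|Tf_Q|\le\psi_{T,q}(\la)a_Q,\quad \Ms f_Q\le\la^{-1/r}\|\Ms\|_{L^r\to L^{r,\infty}}a_Q,\quad M_sf_Q\le ca_Q$$
fails on a part of $Q$ of measure at most $\la|\a Q|$. Hence
\begin{equation}\label{small}
|Q\setminus E_Q|\le 3\la\a^n|Q|=2^{-n-2}|Q|\le\tfrac18|Q|,
\end{equation}
and Lemma \ref{sel} provides a family $\F=\F_R$.

By \eqref{small}, the points of $R$ which lie in none of the sets $E_P$, $P\in\D(R)$, fill at most one eighth of any dyadic subcube. By the density theorem, they form a null set. So almost every $x\in R$ lies in some $E_{P_0}$, and then $|Tf_{P_0}(x)|\le Aa_{P_0}$. Add \eqref{link} along the chain \eqref{chain} and use $a_{P_j}\le ca_{Q_j}$. Since the $Q_j$ are distinct cubes of $\F_R$ containing $x$,
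$$|Tf(x)|=|Tf_R(x)|\le 2A\sum_{j=0}^m(a_{P_j}+a_{Q_j})\le 2(1+c)A\sum_{Q\in\F_R}a_Q\chi_Q(x).$$
This proves \eqref{main} for ${\mathcal S}=\{\a Q: Q\in\bigcup_R\F_R\}$. The corresponding sets $E_Q$ are pairwise disjoint, and $|E_Q|\ge\frac{7}{8\a^n}|\a Q|$ by \eqref{small}.
\end{proof}

\section{Some variations of Theorem \ref{sdp}}
We keep the notation of Section 2.

\begin{remark}
The $W_q$ property and the weak type of $\Ms$ were used only to obtain \eqref{small}. It is therefore enough to know that, for the given $f$, some constant $A$ and all cubes $Q$,
$$|\{y\in Q:|Tf_Q(y)|+\Ms f_Q(y)>Aa_Q\}|\le 2\la|\a Q|.$$
In particular, the same proof gives \cite[Theorem 3.1]{LO}, whose hypotheses concern a single function.
\end{remark}

The condition on $M_sf_Q$ allowed us to absorb the terms $a_{P_j}$ into the terms $a_{Q_j}$. Alternatively, one can add the parents to the sparse family. This leads to a proof, with no appeal to $M$ or to the density theorem, of the following operator-free statement. It is a case of \cite[Theorem 3.2]{LLO}, except that the sparseness constant there is better.

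\begin{theorem}\label{free}
For each $Q\in\D(R)$, let $F_Q$ be a measurable function on $Q$, and set
$$m_Q^{\#}(y)=\sup_{P\in\D(Q):\,y\in P}\ \esssup_{x',x''\in P}|(F_Q-F_P)(x')-(F_Q-F_P)(x'')|.$$
Suppose that the numbers $b_Q\ge 0$ satisfy
$$|\{y\in Q:|F_Q(y)|+m_Q^{\#}(y)>b_Q\}|<2^{-n-2}|Q|.$$
Then there is a $2^{-n-2}$-sparse family ${\mathcal G}\subset\D(R)$ such that
$$|F_R|\le 4\sum_{Q\in{\mathcal G}}b_Q\chi_Q\quad\text{a.e. in }R.$$
\end{theorem}

\begin{proof}
Inequality \eqref{two} holds outside a null set $N$ with $F_Q$, $F_P$ and $m_Q^{\#}$ in place of $Tf_Q$, $Tf_P$ and $\Ms f_Q$. Choose \emph{compact} sets
$$E_Q\subset\{y\in Q\setminus N:|F_Q(y)|+m_Q^{\#}(y)\le b_Q\}$$
with $|Q\setminus E_Q|\le 2^{-n-2}|Q|$. For linked cubes $P\subseteq Q$ we then have $|F_Q|\le |F_P|+b_P+b_Q$ on $P\setminus N$.

Let $\F$ be given by Lemma \ref{sel}, and let ${\mathcal G}$ consist of the cubes of $\F$ and the parents of those other than $R$. Split each $E_Q$, $Q\in\F$, into two parts of equal measure, one for $Q$ and one for its parent. Each part has measure at least $\frac{7}{16}|Q|$, so ${\mathcal G}$ is $2^{-n-2}$-sparse.

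Since $\sum_{Q\in\F}|Q|\le 2|R|$, almost every $x\in R$ lies in only finitely many cubes $Q\in\F$. The union of their sets $E_Q$ is compact, and by the first link in \eqref{chain} it meets every dyadic cube containing $x$. Hence it contains $x$, that is, $x\in E_{P_0}$ for some $P_0\in\F$. The chain beginning at $P_0$ lies in ${\mathcal G}$, and therefore
$$|F_R(x)|\le 2\sum_{j=0}^m(b_{P_j}+b_{Q_j})\le 4\sum_{Q\in{\mathcal G}}b_Q\chi_Q(x),$$
as required.
\end{proof}

\begin{example}
Let $g$ be a real-valued measurable function, and let $\mu_Q$ be a median of $g$ on $Q$. For $F_Q=g-\mu_Q$ we have $m_Q^{\#}=0$, and Theorem \ref{free} gives
$$|g-\mu_R|\le 4\sum_{Q\in{\mathcal G}}\big((g-\mu_Q)\chi_Q\big)^*(2^{-n-3}|Q|)\,\chi_Q\quad\text{a.e. in }R,$$
where $^*$ denotes the non-increasing rearrangement. Up to constants, this is Lerner's local mean oscillation estimate \cite{Le1} in the form given by Hyt\"onen \cite{Hy}.
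\end{example}

\end{document}
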